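\documentclass{amsart}
\title[A short proof of the Frobenius-Schur theorem]{A short proof of the Frobenius-Schur theorem for $C^*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amscd,amsthm}

\numberwithin{equation}{section}

\newtheorem{counter}{}[section]
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}
\newtheorem{problem}[counter]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{corollary}[counter]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[counter]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Trace}{Tr}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bD}{\mathbb{D}}
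\newcommand{\bC}{\mathbb{C}}

\begin{document}

\begin{abstract}
  Shimizu proved that the Frobenius-Schur indicator of a simple object of a $C^*$-category tells whether the object is real, complex or quaternionic. We give a shorter proof, directly from the definitions. For a unitary morphism, the equation defining the indicator is also the equation defining a real or quaternionic structure, so the trichotomy need not be established beforehand and there are no signs to compare. Combined with polar decomposition, the same observation gives Shimizu's correspondence between real and dual structures, and a version of the theorem for arbitrary objects of arbitrary $C^*$-categories.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{The classical Frobenius-Schur theorem}

Two numbers in $\{0, \pm 1\}$ are attached to an irreducible complex representation $V$ of a compact group $G$. The first is the indicator
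\begin{equation*}
  \nu(V) = \int_G \chi_V(g^2) \, d g,
\end{equation*}
which equals $+1$ or $-1$ if $V$ carries a non-zero invariant bilinear form that is symmetric or skew-symmetric, respectively, and vanishes otherwise. The second, $\sigma(V)$, equals $\pm 1$ if some anti-linear operator on $V$ commutes with $G$ and has square $\pm \id_V$, and vanishes otherwise. The values $+1$, $0$, $-1$ of $\sigma$ define the real, complex and quaternionic types. The theorem of Frobenius and Schur says that $\sigma(V) = \nu(V)$.

\subsection{The generalization to $C^*$-categories}

Linchenko and Montgomery \cite{LM} extended the indicator, and its relation to bilinear forms, to semisimple Hopf algebras. Shimizu defined an indicator $\nu_{\cD}$ for any dual structure $\cD$ on a locally finite-dimensional linear category \cite{Sh1}. In \cite{Sh2} he introduced a counterpart of $\sigma$, the signature $\sigma_{\cJ}$ of a real structure $\cJ = (J, i)$. On a $C^*$-category, a $*$-compatible real structure $\cJ$ determines a dual structure $\bD(\cJ)$. The main theorem of that paper \cite[Theorem~4.7]{Sh2} asserts that, if the category is abelian and locally finite-dimensional, then
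\begin{equation}
  \label{eq:intro-main}
  \sigma_{\cJ}(X) = \nu_{\cD}(X)
  \quad \text{for $X$ simple and $\cD \sim \bD(\cJ)$}.
\end{equation}
His results for weak Hopf $C^*$-algebras, table algebras and compact quantum groups are applications of it.

The only earlier proof of \eqref{eq:intro-main} in this generality that we know is the original one. It obtains the two signs independently and then compares them. The indicator is treated in \cite{Sh1}. The signature comes from a trichotomy \cite[Lemma~3.2]{Sh2}, whose main step is to show that the scalar $i_X^{-1} J(f) f$ is real, by computing $J J(f) J(f) f$ in two ways. Finally, the morphism supplied by the trichotomy is inserted into the equation for the indicator, adjoints are taken, and the product of the two signs is shown to be positive. None of these steps is long, but one may ask:

\begin{problem}
  \label{problem:1}
  Can the signature be read off from the indicator, without being constructed separately?
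\end{problem}

\subsection{Summary of results}

We answer Problem~\ref{problem:1} affirmatively. For an isomorphism $f: X \to J(X)$ and a sign $\varepsilon$, the equations behind the indicator and the signature are, respectively,
\begin{equation}
  \label{eq:intro-two}
  \varepsilon f = J(f^*) \, i_X
  \quad \text{and} \quad
  \varepsilon f = J(f^{-1}) \, i_X.
\end{equation}
If $f$ is unitary, these are the same equation. If $X$ is simple, then $f$ can be made unitary by rescaling.

After fixing the definitions in \S\ref{sec:structures}, we turn this into a proof of \eqref{eq:intro-main} in \S\ref{sec:FS} (Theorem~\ref{thm:main}). The proof uses Schur's lemma, two one-line identities (Lemma~\ref{lem:T}) and one rescaling. The reality argument and the comparison of signs are both eliminated, and the trichotomy becomes part of the conclusion. No result of \cite{Sh1,Sh2} is used.

In \S\ref{sec:versus}, which is not needed for \eqref{eq:intro-main}, we replace rescaling by polar decomposition and allow any $C^*$-category. One short lemma then has two consequences. The first is that $\bD$ is bijective on equivalence classes (Theorem~\ref{thm:bijection}). This is \cite[Theorem~4.4]{Sh2}, where it rests on two separate computations, one for real and one for dual structures. The second is a form of \eqref{eq:intro-main} that needs neither simplicity nor finite-dimensionality (Theorem~\ref{thm:all-objects}).

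Several ingredients are taken from earlier work. The framework is Shimizu's, and the adjoint of the first equation in \eqref{eq:intro-two} occurs in his proof. For groups, it is classical to convert an invariant form into an anti-linear operator and then normalize that operator; see Serre \cite[\S13.2]{Serre} and Baez \cite{Baez}. Rumynin and Taylor \cite[\S2]{RT} compare the bilinear and anti-linear theories of a finite $C_2$-graded group through a category of isometries. Polar decomposition of natural isomorphisms is already used in \cite[\S4]{Sh2}, and Reutter \cite{Reutter} uses its uniqueness to transfer coherence equations, as we do in \S\ref{sec:versus}. Our contribution is the reduction of the categorical theorem, the trichotomy and the bijection to the coincidence of the two equations \eqref{eq:intro-two} on unitaries.

\section{Dual structures and real structures}
\label{sec:structures}

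The definitions in this section are those of \cite{Sh2}. Throughout, $\cA$ is a $\bC$-linear category. It is called {\em locally finite-dimensional} if all its Hom-spaces have finite dimension.

\subsection{Dual structures and the indicator}

\begin{definition}
  A {\em dual structure} $\cD = (D, \eta)$ on $\cA$ consists of a contravariant linear functor $D: \cA \to \cA$ and a natural isomorphism $\eta: \id_{\cA} \to D D$ with
  \begin{equation}
    \label{eq:dual}
    D(\eta_X) \, \eta_{D(X)} = \id_{D(X)} \quad (X \in \cA).
  \end{equation}
  An {\em equivalence} from $\cD$ to $\cD' = (D', \eta')$ is a natural isomorphism $\xi: D \to D'$ with
  \begin{equation}
    \label{eq:dual-equiv}
    \xi_{D(X)} \, \eta_X = D'(\xi_X) \, \eta'_X \quad (X \in \cA).
  \end{equation}
  We write $\cD \sim \cD'$ if there is one.
\end{definition}

For an object $X$, the {\em transposition} is the linear operator
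\begin{equation*}
  T_{\cD}: \Hom_{\cA}(X, D(X)) \to \Hom_{\cA}(X, D(X)),
  \quad T_{\cD}(g) = D(g) \, \eta_X.
\end{equation*}
When $\cA$ is locally finite-dimensional, $\nu_{\cD}(X) := \Trace(T_{\cD})$ is the {\em Frobenius-Schur indicator} of $X$. The following two identities are found in \cite[\S2]{Sh1}; we include their proofs.

\begin{lemma}
  \label{lem:T}
  We have $T_{\cD}^2 = \id$. If $\xi$ is an equivalence from $\cD$ to $\cD'$, then $\xi_X \, T_{\cD}(g) = T_{\cD'}(\xi_X \, g)$. In particular, equivalent dual structures have the same indicator.
\end{lemma}
\begin{proof}
  By the naturality of $\eta$ and $\xi$, together with \eqref{eq:dual} and \eqref{eq:dual-equiv},
  \begin{gather*}
    T_{\cD}^2(g) = D(\eta_X) \, D D(g) \, \eta_X = D(\eta_X) \, \eta_{D(X)} \, g = g, \\
    \xi_X \, T_{\cD}(g) = D'(g) \, \xi_{D(X)} \, \eta_X = D'(g) \, D'(\xi_X) \, \eta'_X = T_{\cD'}(\xi_X \, g). \qedhere
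  \end{gather*}
\end{proof}

\subsection{Real structures and the signature}

\begin{definition}
  A {\em real structure} $\cJ = (J, i)$ on $\cA$ consists of a covariant anti-linear functor $J: \cA \to \cA$ and a natural isomorphism $i: \id_{\cA} \to J J$ with
  \begin{equation}
    \label{eq:real}
    i_{J(X)} = J(i_X) \quad (X \in \cA).
  \end{equation}
  An {\em equivalence} from $\cJ$ to $\cJ' = (J', i')$ is a natural isomorphism $\beta: J \to J'$ with
  \begin{equation}
    \label{eq:real-equiv}
    J'(\beta_X) \, \beta_{J(X)} \, i_X = i'_X \quad (X \in \cA).
  \end{equation}
  We write $\cJ \sim \cJ'$ if there is one.
\end{definition}

For $\varepsilon = \pm 1$, an isomorphism $j: X \to J(X)$ with $J(j) \, j = \varepsilon \, i_X$ is called a {\em $\cJ_{\varepsilon}$-structure} on $X$. Let us say that $X$ is {\em of type $\varepsilon$} if it has a $\cJ_{\varepsilon}$-structure, and {\em of type $0$} if $X \not\cong J(X)$. If a simple object $X$ is of exactly one type, that type is its {\em signature} $\sigma_{\cJ}(X)$. We do not assume that the type exists or is unique; both facts will come out of Theorem~\ref{thm:main}.

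\section{Frobenius-Schur theorem for $C^*$-categories}
\label{sec:FS}

\subsection{$C^*$-categories}
\label{subsec:C-star}

From now on $\cA$ is a {\em $C^*$-category} \cite{GLR}. Thus each morphism $f: X \to Y$ has an adjoint $f^*: Y \to X$, and $*$ is an anti-linear involution reversing composition. The Hom-spaces are Banach spaces with $\| f g \| \le \| f \| \| g \|$ and $\| f^* f \| = \| f \|^2$, and $f^* f$ is positive in the $C^*$-algebra $\End_{\cA}(X)$. An isomorphism $u$ is {\em unitary} if $u^* = u^{-1}$. A {\em $*$-functor} is a functor commuting with $*$. A dual or real structure is {\em $*$-compatible} if its functor is a $*$-functor and its natural isomorphism has unitary components.

The rule $D(X) = J(X)$, $D(f) = J(f^*)$ matches covariant anti-linear $*$-functors $J$ bijectively with contravariant linear $*$-functors $D$, and $D D = J J$. If $\eta = i$ is unitary, then \eqref{eq:dual} reads $J(i_X)^{-1} \, i_{J(X)} = \id$, which is \eqref{eq:real}. Hence
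\begin{equation*}
  \cJ = (J, i) \longmapsto \bD(\cJ) := (J \circ *, \, i)
\end{equation*}
is a bijection from $*$-compatible real structures to $*$-compatible dual structures.

\subsection{Frobenius-Schur theorem}

\begin{theorem}[{\cite[Theorem~4.7]{Sh2}}]
  \label{thm:main}
  Let $\cA$ be a locally finite-dimensional abelian $C^*$-category with a $*$-compatible real structure $\cJ = (J, i)$, and let $\cD$ be any dual structure with $\cD \sim \bD(\cJ)$. Then each simple object $X$ is of exactly one type, and
  \begin{equation*}
    \sigma_{\cJ}(X) = \nu_{\cD}(X).
  \end{equation*}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:T}, $\nu := \nu_{\cD}(X)$ is the trace of the involution $f \mapsto J(f^*) \, i_X$ of $H := \Hom_{\cA}(X, J(X))$. Since $J J \cong \id_{\cA}$, the functor $J$ is an equivalence and $J(X)$ is simple. If $X \not\cong J(X)$, then $X$ is of type $0$ only, and $\nu = 0$ because $H = 0$ by Schur's lemma.

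  Otherwise $H$ is a line spanned by an isomorphism $u$, and the involution is multiplication by $\nu = \pm 1$. As $u^* u \in \End_{\cA}(X) = \bC$ is positive and non-zero, we may rescale $u$ to be unitary. Then
  \begin{equation*}
    \nu \, u = J(u^*) \, i_X = J(u)^{-1} \, i_X.
  \end{equation*}
  Thus an arbitrary element $j = \lambda u$ of $H$ satisfies $J(j) \, j = \nu |\lambda|^2 \, i_X$. So $X$ is of type $\nu$ and of no other type.
\end{proof}

\begin{remark}
  The proof also determines all $\cJ_{\pm 1}$-structures on a simple object $X$: they are exactly the unitaries $X \to J(X)$.
\end{remark}

\section{Dual structures versus real structures}
\label{sec:versus}

In this section $\cA$ is an arbitrary $C^*$-category.

\subsection{Polar decomposition}

We use the continuous functional calculus in a unital $C^*$-algebra, and in particular the existence and uniqueness of positive square roots. For an isomorphism $f$, put
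\begin{equation*}
  [f] := (f f^*)^{-1/2} f.
\end{equation*}
This is an isomorphism with $[f] [f]^* = \id$, hence a unitary. If $f = p v$ with $p$ positive and invertible and $v$ unitary, then $f f^* = p^2$, and therefore $[f] = v$. The next lemma says that $[-]$ does not distinguish adjoints from inverses.

\begin{lemma}
  \label{lem:polar}
  Let $F: \cA \to \cA$ be a covariant $*$-functor, let $f: X \to Y$ be an isomorphism, and let $w: Z \to F(Y)$ be unitary. Then
  \begin{equation*}
    [F(f^*) \, w] = [F(f^{-1}) \, w] = F([f]^*) \, w.
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $u = [f]$. Then $f = u q$, where $q = u^* (f f^*)^{1/2} u$ is positive and invertible. So $f^* = q u^*$ and $f^{-1} = q^{-1} u^*$, and the morphisms $F(f^*) \, w$ and $F(f^{-1}) \, w$ are $F(q^{\pm 1}) \circ F(u^*) \, w$. The factor $F(u^*) \, w$ is unitary. The invertible factor $F(q^{\pm 1})$ is positive, since $F(a^* a) = F(a)^* F(a)$ for all $a$.
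\end{proof}

\subsection{Equivalence classes}

Write $\mathsf{RS}^*(\cA)$ and $\mathsf{DS}^*(\cA)$ for the $*$-compatible real and dual structures, respectively, taken up to equivalence.

\begin{theorem}[{\cite[Theorem~4.4]{Sh2}}]
  \label{thm:bijection}
  For $*$-compatible real structures $\cJ = (J, i)$ and $\cJ' = (J', i')$, we have $\cJ \sim \cJ'$ if and only if $\bD(\cJ) \sim \bD(\cJ')$. In that case a single unitary natural isomorphism is an equivalence in both senses. Consequently $\bD$ induces a bijection $\mathsf{RS}^*(\cA) \to \mathsf{DS}^*(\cA)$.
\end{theorem}
\begin{proof}
  A natural isomorphism $\beta: J \to J'$ is the same thing as a natural isomorphism $J \circ * \to J' \circ *$. In terms of the unitaries $w_X = i'_X \, i_X^{-1}$, the conditions \eqref{eq:dual-equiv} and \eqref{eq:real-equiv} on $\beta$ are
  \begin{equation*}
    \beta_{J(X)} = J'(\beta_X^*) \, w_X
    \quad \text{and} \quad
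    \beta_{J(X)} = J'(\beta_X^{-1}) \, w_X.
  \end{equation*}
  If $\beta$ satisfies either one, then by Lemma~\ref{lem:polar} the unitaries $[\beta_X]$ satisfy both.

  It remains to check that $[\beta_X]$ is natural in $X$. Let $a: X \to Y$. The adjoint of the naturality equation of $\beta$ at $a^*$ is $J(a) \beta_X^* = \beta_Y^* J'(a)$. Hence, with $h_X = \beta_X \beta_X^*$, we have $J'(a) P(h_X) = P(h_Y) J'(a)$ for every polynomial $P$. Approximating $t^{-1/2}$ uniformly by polynomials on the union of the spectra of $h_X$ and $h_Y$, we see that $h_X^{-1/2}$ is natural in $X$, and so is $[\beta_X] = h_X^{-1/2} \beta_X$. The last assertion now follows from \S\ref{subsec:C-star}.
\end{proof}

This also yields the diagrammatic form of the main theorem given in \cite[\S4.3]{Sh2}. Let $\Obj(\cA)$ and $\Irr(\cA)$ denote the isomorphism classes of objects and of simple objects.

\begin{corollary}
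  If $\cA$ is abelian and locally finite-dimensional, then the following diagram is well defined and commutative:
  \begin{equation*}
    \begin{CD}
      \mathsf{RS}^*(\cA) @>{\sigma}>> \mathbb{Z}^{\Irr(\cA)} \\
      @V{\bD}V{\cong}V @AA{\mathrm{restriction}}A \\
      \mathsf{DS}^*(\cA) @>>{\nu}> \mathbb{Z}^{\Obj(\cA)}.
    \end{CD}
  \end{equation*}
\end{corollary}
\begin{proof}
  The left and bottom arrows are well defined by Theorem~\ref{thm:bijection} and Lemma~\ref{lem:T}. By Theorem~\ref{thm:main}, the composite of these with the restriction sends the class of $\cJ$ to $\sigma_{\cJ}$.
\end{proof}

\subsection{Arbitrary objects}

Lemma~\ref{lem:polar} also removes the hypotheses on $X$ and $\cA$ from Theorem~\ref{thm:main}, once the indicator is replaced by the existence of a non-degenerate symmetric or skew-symmetric form. For finite groups and $\varepsilon = +1$, the result is \cite[\S13.2, Theorem~31]{Serre}.

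\begin{theorem}
  \label{thm:all-objects}
  Let $\cJ = (J, i)$ be a $*$-compatible real structure on a $C^*$-category $\cA$, let $\cD = (D, \eta)$ be a dual structure with $\cD \sim \bD(\cJ)$, and let $\varepsilon = \pm 1$. For any object $X$, the following are equivalent:
  \begin{enumerate}
  \item There is an isomorphism $g: X \to D(X)$ with $T_{\cD}(g) = \varepsilon g$.
  \item $X$ has a $\cJ_{\varepsilon}$-structure.
  \item $X$ has a unitary $\cJ_{\varepsilon}$-structure.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:T} we may take $\cD = \bD(\cJ)$. Put $w = \varepsilon \, i_X$. Then (1) and (2) ask for an isomorphism $f: X \to J(X)$ with $f = J(f^*) \, w$ and with $f = J(f^{-1}) \, w$, respectively. If $f$ solves either equation, then by Lemma~\ref{lem:polar} the unitary $[f]$ solves both.
\end{proof}

\end{document}
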